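# Sharp boundary regularity and the critical dimension for perimeters weighted by a power of the distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study almost-minimizers of the perimeter with weight $\operatorname{dist}(x,\mathbb R^n\setminus\Omega)^a$ in a $C^{1,\alpha}$ domain, with minimality defect $\vartheta r^\beta$. For $a>0$, Gasparetto, Paiano and Velichkov proved boundary $\varepsilon$-regularity with an unspecified small Hölder exponent. We prove it for all $a>-1$, with the optimal exponent $\min\{\alpha,\beta/2\}$ and with an estimate that is linear in the $L^2$ flatness, the flatness of $\partial\Omega$, and $\sqrt\vartheta$. For every $a>0$ we also determine the first dimension in which singular minimizing cones exist, in terms of a single threshold $a_*\in(5,5.882)$. This gives the sharp bound on the singular set.

## 1. Introduction

Fix $n\ge2$, $a>-1$, $\alpha\in(0,1)$ and $\beta\in(0,2)$. Put
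$$N=n-1+a,\qquad \gamma=\min\{\alpha,\beta/2\}.$$
Constants depending only on $n,a,\alpha,\beta$ are called universal. We write $y$ for the last coordinate, $x'=(x_1,\dots,x_{n-1})$, $x''=(x_2,\dots,x_n)$, and $\mathbb R^n_+=\{y>0\}$.

An open set $\Omega$ is *$\varkappa$-flat* if
$$\Omega\cap B_2=\{x_n>g(x')\}\cap B_2,\qquad g(0)=|\nabla g(0)|=0,\qquad [\nabla g]_{C^{0,\alpha}}\le\varkappa .$$
Let $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$. The radius $2$ ensures that $d$ is the distance to the graph of $g$ in $\Omega\cap B_1$. For $E\subset\Omega$ of locally finite perimeter in $\Omega$, set
$$P(E;A)=\int_{\partial^*E\cap\Omega\cap A}d^{\,a}\,d\mathcal H^{n-1}.$$
We call $E$ a *$(\vartheta,\beta)$-minimizer* if $P(E;\cdot)$ is finite on compact subsets of $B_1$ and
$$P(E;B_r(x))\le(1+\vartheta r^\beta)P(F;B_r(x))\quad\text{whenever }E\Delta F\Subset B_r(x)\Subset B_1 .$$
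We write $m=P(E;\cdot)$ and denote by $M=\partial E\cap\Omega$ the support of $m$ in $\Omega$.

### Previous results

To my knowledge, the best boundary regularity result is due to Gasparetto, Paiano and Velichkov [GPV, Theorem 1.3]. Let $a>0$, $M\cap B_1\subset\{|x_1|\le\varepsilon\}$ and $(\varkappa+\vartheta)^{\lambda_0}\le\varepsilon\le\varepsilon_0$. Then $M\cap B_{1/2}$ is a $C^{1,\gamma_0}$ graph of norm at most $C\varepsilon$. The exponents $\lambda_0,\gamma_0$ are small and unspecified.

For $a>0$, consider cones with $M\neq\emptyset$ that minimize $P$ in $\Omega=\mathbb R^n_+$. Such a cone is *flat* if it is bounded by a hyperplane orthogonal to $\{y=0\}$. Let $n_a^*$ be the least dimension with a non-flat minimizing cone. The singular set of an almost-minimizer has dimension at most $n-n_a^*$ [GPV, Corollary 1.7]. Dierkes' theorem on stable cones [D2] gives $n_a^*\ge5+\sqrt8-a$, as noted in [GPV].

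Upper bounds for $n_a^*$ come from the cones
$$\mathcal C_k^a=\{(\xi,y)\in\mathbb R^k\times\mathbb R_+:(k-1)y^2<a|\xi|^2\}.$$
Improving on Dierkes [D1], Lewintan [L] proved that $\mathcal C^a_k$ is minimizing for $a\ge\alpha_k$, where
$$\alpha_2\approx5.8815,\quad \alpha_3\approx3.9588,\quad \alpha_4\approx2.8294,\quad \alpha_5\approx1.9692,\quad \alpha_6\approx1.3525,\quad \alpha_7\approx0.9636 .$$
He left the optimal thresholds open. The cone $\mathcal C^5_2$ is not minimizing [D1, L].

### New results

**Theorem 1.** *Let $a>-1$. There are universal $\varepsilon_0,C>0$ with the following property. Let $\Omega$ be $\varkappa$-flat and let $E$ be a $(\vartheta,\beta)$-minimizer with $M\cap B_{1/2}\ne\emptyset$. Put*
$$\varepsilon^2=\int_{B_{3/4}}x_1^2\,dm,\qquad K=\varepsilon+\varkappa+\sqrt\vartheta .$$
*If $K\le\varepsilon_0$, there is $u\in C^{1,\gamma}(\mathbb R^{n-1})$, with $\gamma=\min\{\alpha,\beta/2\}$, such that*
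$$M\cap B_{1/2}=\{x\in\Omega\cap B_{1/2}:x_1=u(x'')\},\qquad \|u\|_{C^{1,\gamma}}\le CK .$$
*The graph meets $\partial\Omega\cap B_{1/2}$ orthogonally.*

Since $m(B_{3/4})\le C$, uniform flatness implies $L^2$ flatness. So one can take $\gamma_0=\gamma$ and $\lambda_0=1/2$ in [GPV]. The range of $a$ cannot be enlarged, because flat cones have locally infinite energy when $a\le-1$.

**Theorem 2.** *Let $a>-1$.*

*(i) In Theorem 1, even for $\Omega=\mathbb R^n_+$, the exponent cannot exceed $\beta/2$, and $\sqrt\vartheta$ cannot be replaced by $o(\sqrt\vartheta)$ in the estimate.*

*(ii) If $n\ge3$, the exponent cannot exceed $\alpha$, even for $\vartheta=0$.*

**Theorem 3.** *Let $a>0$.*

*(i) The cone $\mathcal C^a_3$ is minimizing if and only if $a\ge1+\sqrt8$, and $\mathcal C_4^a$ is minimizing if and only if $a\ge\sqrt8$. There is $a_*\in(5,5.882)$ such that $\mathcal C_2^a$ is minimizing if and only if $a\ge a_*$.*

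*(ii) Every non-flat minimizing cone in $\mathbb R^3_+$ is $\mathcal C^a_2$ or its complement.*

*(iii) The critical dimension is*
$$n_a^*=\begin{cases}\max\{4,\lceil5+\sqrt8-a\rceil\},&0<a<a_*,\\ 3,&a\ge a_*.\end{cases}$$

Combining (iii) with [GPV, Corollary 1.7] gives the following bounds.

| $a$ | $(0,\sqrt8-2)$ | $[\sqrt8-2,\sqrt8-1)$ | $[\sqrt8-1,\sqrt8)$ | $[\sqrt8,\sqrt8+1)$ | $[\sqrt8+1,a_*)$ | $[a_*,\infty)$ |
|---|---|---|---|---|---|---|
| $\dim\operatorname{Sing}\le$ | $n-8$ | $n-7$ | $n-6$ | $n-5$ | $n-4$ | $n-3$ |

For $n\ge n_a^*$ each bound is attained, by the product of a non-flat minimizing cone with $\mathbb R^{n-n_a^*}$. What is new in (iii) is that Dierkes' lower bound is attained for every $a<2+\sqrt8$, together with the exact value for larger $a$. We do not compute $a_*$ in closed form, and we do not determine the critical dimension for $a<0$.

### Method

The proof in [GPV] uses viscosity methods. We use excess decay in the manner of De Giorgi and Allard [A]. After flattening $\partial\Omega$, the energy error that is linear in $\varkappa$ carries a factor of the tilt of $M$. This is why the exponent is $\alpha$ rather than $\alpha/2$. A Hardy-type variation shows that the height does not concentrate at $\partial\Omega$ when $a>-1$. It plays the role of Simon's non-concentration estimate [S].

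Theorem 3 uses Simons' method [Si], sub-calibrations [DP] with a refinement of the ansatz of [Da, L], and a period argument in the spirit of Otsuki [O].

## 2. Results used without proof

**(T) Classical almost-minimizers** ([T]; see also [Ma, Part III]). Fix $\Lambda,s>0$. Consider sets satisfying $\operatorname{Per}(E;B_r(x))\le(1+\Lambda r^s)\operatorname{Per}(F;B_r(x))$ for compact perturbations in balls inside an open set $U$.

Such sets satisfy locally uniform upper and lower perimeter density estimates, and $\mathcal H^{n-1}(U\cap\partial E\setminus\partial^*E)=0$. Every sequence of them has a subsequence converging in $L^1_{\rm loc}(U)$, with local Hausdorff convergence of the boundaries. If the limit is a half-space, the boundaries are locally graphs converging in $C^1$.

**(S) Weighted Schauder estimates** ([TTV, Theorem 1.1]). Let $a>-1$, $k\ge0$, and let $D$ be a ball centered on $\{y=0\}$. Let $A\in C^{k,\gamma}(\overline{D^+})$ be symmetric and uniformly elliptic. Suppose $v\in H^1(D^+,y^a)$ satisfies
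$$\int_{D^+}y^aA\nabla v\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in C_c^1(D).$$
Then, on smaller closed half-balls, $\|v\|_{C^{k+1,\gamma}}\le C\|v\|_{L^2(D^+,y^a)}$, and $A\nabla v\cdot e_n=0$ on $\{y=0\}$. In one variable, $v$ is simply constant.

Every weakly differentiable function of finite weighted norm belongs locally to $H^1(D^+,y^a)$. For $a\ge0$ this follows by translating in $y$ and mollifying. For $-1<a<0$ it follows by reflecting and mollifying, since $|y|^a$ is an $A_2$ weight.

In Section 7 only, we also use compactness of minimizers and the existence of minimizing tangent cones at boundary points for $a>0$ [GPV, §§2.3, 3.1].

## 3. Variations, density and a Caccioppoli inequality

In Sections 3–5, $\varkappa+\sqrt\vartheta$ is universally small and $r_*=1/100$. We write $\nu$ for the unit normal of the surface under consideration, and $T=I-\nu\otimes\nu$.

Let $x\in M\cap B_{2/3}$. After rescaling by $d(x)$, (T) applies in $B_{d(x)/4}(x)$ with universal constants. Hence
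$$m(B_r(x))\simeq d(x)^ar^{n-1}\qquad\text{for }r\le d(x)/8. \tag{3.1}$$

Let $x_0\in\partial\Omega\cap B_{3/4}$. Comparison with $E\setminus B_s(x_0)$ gives $m(B_s(x_0))\le2\int_{\Omega\cap\partial B_s(x_0)}d^a$ for a.e. $s<1-|x_0|$. Averaging over $s\in(r,2r)$ and using $a>-1$, we get
$$m(B_r(x_0))\le Cr^N\qquad\text{for }r\le1/10. \tag{3.2}$$
In the same way, $m(B_{3/4})\le C$.

Almost-minimality in a ball $B$ of radius $r$ implies
$$P(E;B)\le P(F;B)+\vartheta r^\beta m(B). \tag{3.3}$$

### Windows

We use two kinds of rescaled pictures $(S,\mu)$ of $M$ in $B_1$.

A **boundary window** $(x_0,r)$ has $x_0\in\partial\Omega\cap B_{3/4}$ and $r\le r_*$. Choose orthonormal coordinates centered at $x_0$ in which $e_n$ is the inner normal. Near $x_0$, $\partial\Omega$ is the graph of a function $\tilde g$ with $|\nabla\tilde g(x')|\le C\varkappa|x'|^\alpha$. Put $\Psi(x)=(x',x_n-\tilde g(x'))$ and
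$$S=r^{-1}\Psi(M),\qquad \mu=y^a\mathcal H^{n-1}\llcorner S,\qquad \omega=\sqrt\vartheta\, r^{\beta/2}+\varkappa r^\alpha .$$
A unit vector $e$ is *admissible* if $e\perp e_n$.

An **interior window** $(x,r)$ has $x\in M\cap B_{2/3}$ and $r\le\min\{r_*,d(x)/8\}$. Put $w(z)=(d(x+rz)/d(x))^a$ and
$$S=r^{-1}(M-x),\qquad \mu=w\,\mathcal H^{n-1}\llcorner S,\qquad \omega=\omega(e)=\sqrt\vartheta\, r^{\beta/2}+\frac r{d(x)}\|e\cdot\nabla d\|_{L^\infty(B_r(x))}.$$
Here every unit vector $e$ is admissible.

In both cases $\mu(B_1)\le C$.

**Lemma 3.1.** *(a) In a boundary window, let $X\in C^1_c(B_1\cap\{y\ge0\};\mathbb R^n)$ satisfy $X_n=0$ on $\{y=0\}$ and $|DX|\le\frac12$. Then*
$$\Big|\int\Big(\operatorname{div}_SX+a\frac{X_n}y\Big)d\mu\Big|\le C\int\Big(|DX\,T|^2+\frac{X_n^2}{y^2}\Big)d\mu+C\omega^2+C\omega\int_{\operatorname{spt}X}|\nu_n|\,d\mu . \tag{3.4}$$
*(b) In either window, let $e$ be admissible and let $\phi\in C_c^1(B_1)$ satisfy $|\nabla\phi|\le\frac12$. Then*
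$$\Big|\int Te\cdot\nabla\phi\,d\mu\Big|\le C\int|T\nabla\phi|^2d\mu+C\omega^2+C\omega\int_{\operatorname{spt}\phi}(|Te|+|\phi|)\,d\mu . \tag{3.5}$$

*Proof.* (a) In the ball of radius $4r$, the function $\tilde g$ is $C\omega$-Lipschitz. The ratio of $d$ to the vertical distance $x_n-\tilde g(x')$ is therefore $1+O(\omega^2)$ in the window. The tangential Jacobian of $\Psi^{-1}$ on $\nu^\perp$ is $|\nu-\nu_n\nabla\tilde g|$. So, in the window, $r^{-N}P$ has the form $\int y^a\Phi(z,\nu)\,d\mathcal H^{n-1}$, where
$$|\Phi(z,\nu)-1|\le C(\omega|\nu_n|+\omega^2).$$

The map $f=\mathrm{id}+X$ is a diffeomorphism of the closed half-space, and $|X_n|\le y/2$. Its tangential Jacobian is $1+\operatorname{div}_SX+O(|DX\,T|^2)$. The normal $\tilde\nu$ of $f(S)$ satisfies
$$|\tilde\nu_n|\le|e_n-Df\,Te_n|\le|\nu_n|+|DX\,T| .$$
Thus deforming by $f$ increases $r^{-N}P$ by at most
$$\int\Big[\Big(1+\frac{X_n}{y}\Big)^aJ_Sf-1\Big]d\mu+C\int_{\operatorname{spt}X}\big(\omega|\nu_n|+\omega|DX\,T|+\omega^2\big)\,d\mu .$$
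By (3.2) and (3.3), the increase is at least $-C\omega^2$. Expanding, and applying the result to both $X$ and $-X$, gives (3.4).

(b) In a boundary window take $X=\phi e$, and note that $\nu_n^2\le1-(\nu\cdot e)^2=|Te|^2$. In an interior window use the same deformation and the same Jacobian expansion, together with $w\simeq1$ and
$$|w(z+\phi(z) e)-w(z)|\le C\omega|\phi(z)|.\qquad\square$$

**Lemma 3.2.** *For $x\in M\cap B_{2/3}$ and $r\le r_*$,*
$$m(B_r(x))\simeq r^{n-1}(r+d(x))^a. \tag{3.6}$$

*Proof.* The upper bound follows from (3.1) and (3.2). The lower bound for $r\le10d(x)$ follows from (3.1).

Suppose $r>10d(x)$, and let $x_0$ be a nearest boundary point to $x$. Take a smooth nonincreasing $\zeta\ge0$, equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Let $I(s)=\int\zeta(|z|)\,d\mu$, computed in the window $(x_0,s)$. With $X=\zeta(|z|)z$,
$$sI'(s)=-\int(N\zeta+|z|\zeta')\,d\mu\ge-\int\Big(\operatorname{div}_SX+a\frac{X_n}{y}\Big)d\mu .$$
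Applying (3.4) to $tX$ gives $sI'(s)\ge-C(t+\omega/t)$ for all small $t>0$. Hence
$$sI'(s)\ge-C(\varkappa+\sqrt\vartheta)^{1/2}s^{\gamma/2}.$$
By (3.1), $I(4d(x))\ge c$. Integrating gives $I(r/2)\ge c/2$. Since $\Psi^{-1}(B_{r/2})\subset B_r(x)$, the lower bound follows. $\square$

**Lemma 3.3.** *In either window, let $e$ be admissible and $h(z)=z\cdot e-c$ with $c\in\mathbb R$. For $0<\rho\le\frac12$,*
$$\int_{B_\rho}|Te|^2d\mu\le C\rho^{-2}\int_{B_{2\rho}}h^2d\mu+C\omega^2 . \tag{3.7}$$

*Proof.* Let $\rho\le s<t\le2\rho$, $H=t-s$ and $J=H^{-2}\int_{B_{2\rho}}h^2d\mu$. Choose $\zeta\in C^1_c(B_t;[0,1])$ with $\zeta=1$ on $B_s$ and $|\nabla\zeta|\le2/H$. Choose $\chi\in C^1(\mathbb R)$ equal to the identity on $[-H,H]$, with $0\le\chi'\le1$ and $|\chi|\le2H$.

For $0<\tau\le1/18$, the function $\phi=\tau\zeta^2\chi(h)$ is allowed in (3.5). Since $\mu(B_t\cap\{|h|>H\})\le J$, we have
$$\int Te\cdot\nabla\phi\,d\mu\ge\frac\tau2\int\zeta^2|Te|^2d\mu-C\tau J,\qquad \int|T\nabla\phi|^2d\mu\le2\tau^2\int\zeta^2|Te|^2d\mu+C\tau^2J .$$
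Fix $\tau$ universally small. Young's inequality, applied to the last term of (3.5), gives
$$\int_{B_s}|Te|^2d\mu\le\frac12\int_{B_t}|Te|^2d\mu+\frac C{(t-s)^2}\int_{B_{2\rho}}h^2d\mu+C\omega^2 .$$
The standard iteration lemma [G, Lemma 6.1] removes the first term on the right. $\square$

## 4. Excess decay

For windows with a fixed center, define the excess at radius $r$ by
$$\mathcal E(r,e)^2=\min_{c\in\mathbb R}\int_{B_1}\big((z\cdot e-c)^2+|Te|^2\big)\,d\mu .$$

**Proposition 4.1.** *There is a universal $C_1$ such that, for every $\theta\in(0,\frac18)$, there is $\delta>0$ with the following property. Consider a window of radius $r$ centered in $B_{5/8}$. Assume $S\cap B_\delta\neq\emptyset$ in the boundary case, and $r\le\delta d(x)$ in the interior case. Suppose $e$ is admissible, $0<\lambda\le\delta$, and*
$$\mathcal E(r,e)\le\lambda,\qquad\omega\le\delta\lambda .$$
*Then there is an admissible $e'$ with*
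$$|e'-e|\le C_1\lambda,\qquad \mathcal E(\theta r,e')\le C_1\theta\lambda .$$

*Proof.* Fix $\theta$. Take a sequence of windows of one kind satisfying the hypotheses with $\delta_j\to0$. It suffices to prove the conclusion along a subsequence, with $C_1$ independent of the sequence and of $\theta$.

Rotate so that $e=e_1$, and let $h_j=z_1-c_j$ with $c_j$ the optimal constant. In the boundary case, put $b=a$ and $D_\rho=\{|z''|<\rho,\ y>0\}$. In the interior case, put $b=0$ and $D_\rho=\{|z''|<\rho\}$, and omit every restriction on $y$ below.

**Step 1: graphs away from the boundary.** Since $\int_{B_1}h_j^2d\mu_j\to0$, the lower bound in (3.6) gives
$$\sup_{S_j\cap B_{7/8}}|h_j|\to0 . \tag{4.1}$$
Since $S_j$ meets $B_{\delta_j}$, also $c_j\to0$.

In the boundary case, fix a small $\sigma>0$. For large $j$, the set $S_j\cap B_{7/8}\cap\{y\le\sigma\}$ lies in $\{|z_1|<\sigma\}$. It is therefore covered by $C\sigma^{2-n}$ balls of radius $\sigma$ centered on it. By (3.6),
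$$\limsup_j\mu_j(B_{7/8}\cap\{y\le\sigma\})\le C\sigma^{1+a}. \tag{4.2}$$
On the other hand, $\mu_j(B_{1/4})\ge c$. So $S_j$ meets $B_{1/4}\cap\{y>\sigma\}$ for some fixed $\sigma>0$.

Apply (T) to the rescaled sets. In the boundary case we apply it before flattening, on compact subsets of $B_1\cap\{y>0\}$; the rescaled maps $\Psi$ tend to the identity in $C^1$. In $B_{7/8}$, the limit has nonempty boundary contained in $\{z_1=0\}$, so it is a half-space there.

Consequently, for each $\sigma$ and all large $j$, the part of $S_j\cap B_{7/8}$ over $D_{3/4}\cap\{y>\sigma\}$ is a graph $h_j=u_j(z'')$, with $u_j\to0$ in $C^1$. On this graph $|Te_1|^2=|\nabla u_j|^2/(1+|\nabla u_j|^2)$. Along a subsequence, $u_j/\lambda_j\to v$ weakly in $H^1$ and strongly in $L^2$ on each such set, and
$$\int_{D_{3/4}}y^b(v^2+|\nabla v|^2)\le1 .$$

**Step 2: the limit equation.** Let $\varphi\in C_c^1(\{|z''|<\frac34\})$ and $t>0$. Apply (3.5) to $t\lambda_j\varphi(z'')$, multiplied by a cutoff in $z_1$ that equals $1$ near $0$. Since $\omega_j=o(\lambda_j)$,
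$$\limsup_j\Big|\lambda_j^{-1}\int_{B_{7/8}} Te_1\cdot\nabla\varphi\,d\mu_j\Big|\le C_\varphi t .$$
As $t$ is arbitrary, the left side is zero.

By Cauchy–Schwarz and (4.2), the region $\{y\le\sigma\}$ contributes at most $C_\varphi\sigma^{(1+a)/2}$. On the graph, $Te_1\cdot\nabla\varphi=\nabla u_j\cdot\nabla\varphi/(1+|\nabla u_j|^2)$. In the interior case, $w_j\to1$ uniformly. Therefore
$$\int_{D_{3/4}}y^b\nabla v\cdot\nabla\varphi=0 .$$
By (S), or by interior estimates for harmonic functions, there is an affine function $\ell(z'')=\ell_0+p\cdot z''$ with
$$|\ell_0|+|p|\le C,\qquad |v-\ell|\le C|z''|^2\quad\text{in }D_{1/4}. \tag{4.3}$$
In the boundary case, $p_n=0$.

**Step 3: the height does not concentrate at $\{y=0\}$.** This step concerns only the boundary case. Fix $s=\frac12\min\{1,1+a\}$, and put $\psi(y)=y(y+\sigma)^{-s}$. On $(0,1]$,
$$0\le\psi\le1,\qquad \psi'+a\psi/y\ge(1+a-s)(y+\sigma)^{-s}.$$
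Take $\zeta\in C_c^1(B_{3/4};[0,1])$ equal to $1$ on $B_{1/2}$, and let $X=\zeta h_j^2\psi(y)e_n$. Then $tX$ is allowed in (3.4) for some $t=t(\sigma)>0$ independent of $j$. By (4.1),
$$\int\Big(|DX\,T|^2+\frac{X_n^2}{y^2}\Big)d\mu_j\le C_\sigma\int_{B_{3/4}}h_j^2\,(h_j^2+|Te_1|^2)\,d\mu_j=o(\lambda_j^2).$$
Since $|\nu_n|\le|Te_1|$, the other errors in (3.4) are also $o(\lambda_j^2)$. Hence the following expression has integral $o(\lambda_j^2)$:
$$\operatorname{div}_SX+a\frac{X_n}y=\zeta h_j^2\Big(\psi'+a\frac\psi y\Big)-\zeta h_j^2\psi'\nu_n^2+\psi\,Te_n\cdot\big(h_j^2\nabla\zeta+2\zeta h_jTe_1\big).$$
The second term on the right has integral $o(\lambda_j^2)$, by (4.1). The integral of the third is at most $C\lambda_j^2$ in absolute value, with $C$ independent of $\sigma$. It follows that
$$\limsup_j\lambda_j^{-2}\int_{B_{1/2}\cap\{y\le\sigma\}}h_j^2\,d\mu_j\le C\sigma^s . \tag{4.4}$$

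**Step 4: tilting.** Let $e_j'=(1,-\lambda_jp)/|(1,-\lambda_jp)|$. This vector is admissible, and $|e_j'-e_1|\le C\lambda_j$. In the interior case, $\omega_j(e_j')\le\omega_j(e_1)+C\delta_j\lambda_j=o(\lambda_j)$.

Combine the strong $L^2$ convergence with (4.2)–(4.4), and let $\sigma\to0$. This gives
$$\limsup_j\lambda_j^{-2}\int_{B_{2\theta}}(h_j-\lambda_j\ell)^2d\mu_j\le\int_{D_{2\theta}}y^b(v-\ell)^2\le C\theta^{n+3+b}.$$
Up to a factor tending to $1$, the function $h_j-\lambda_j\ell$ has the form $z\cdot e_j'-c$. So Lemma 3.3 gives
$$\limsup_j\lambda_j^{-2}\int_{B_\theta}|Te_j'|^2d\mu_j\le C\theta^{n+1+b}.$$
Rescaling these two bounds by $\theta$ gives $\limsup_j\lambda_j^{-2}\mathcal E(\theta r_j,e_j')^2\le C\theta^2$, with $C$ universal. $\square$

## 5. Proof of Theorem 1

If $K=0$, take $u=0$ and go to Step 4. Assume $K>0$.

Fix $\theta\in(0,\frac18)$ with $C_1\theta\le\theta^\gamma$. Take $\delta\le\min\{\theta/4,r_*\}$ as in Proposition 4.1, and put
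$$d_0=\frac{\delta r_*}4,\qquad C_2=1+\frac{C_1}{1-\theta^\gamma},\qquad \tau=\frac{\delta}{2C_2}.$$
Fix $x\in M\cap B_{3/5}$, and define
$$\mathbf e(r,e)^2=\min_c\frac1{m(B_r(x))}\int_{B_r(x)}\Big(\frac{(z\cdot e-c)^2}{r^2}+|Te|^2\Big)dm(z).$$

**Step 1: scales above $d(x)$.** Suppose $d(x)<d_0$, and let $x_0$ be a nearest boundary point. Let $f_0$ be the normalized projection of $e_1$ onto $T_{x_0}\partial\Omega$, so that $|f_0-e_1|\le C\varkappa$. Put $r_k=\theta^kr_*/2$ and $\lambda_k=AKr_k^\gamma$, with $A$ a large universal constant.

Lemma 3.3 in the window $(x_0,r_*)$ gives $\mathcal E(r_0,f_0)\le\lambda_0$. At radius $r_k$ we have $\omega\le Kr_k^\gamma\le\delta\lambda_k$. Also $\lambda_0\le\delta$ if $\varepsilon_0$ is small. So Proposition 4.1 can be iterated as long as $d(x)<\delta r_k$.

Let $k_*$ be the first index where this fails. Then $4d(x)\le r_{k_*}\le d(x)/\delta$. We obtain unit vectors $f_0,\dots,f_{k_*}$, tangent to $\partial\Omega$ at $x_0$, with $|f_{k+1}-f_k|\le C_1\lambda_k$ and $\mathcal E(r_k,f_k)\le\lambda_k$.

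The map $\Psi$ preserves tangential coordinates, and at scale $r_k$ it tilts planes by at most $C\varkappa r_k^\alpha$. Hence, by (3.6),
$$\mathbf e(r_k/2,f_k)\le CKr_k^\gamma\qquad(k\le k_*). \tag{5.1}$$

**Step 2: scales below $d(x)$.** We now use the interior windows at $x$ of radii $\rho_i=\theta^i\tau d(x)$. Put $f_0'=f_{k_*}$ if $d(x)<d_0$, and $f_0'=e_1$ otherwise.

At almost every point, $\nabla d$ is the inner normal at the nearest boundary point. So $|f_0'\cdot\nabla d|\le C\varkappa d(x)^\alpha$ in $B_{d(x)/8}(x)$. Using (5.1) in the first case and Lemma 3.3 in the second, we get
$$\mathcal E(\rho_0,f_0')+\|f_0'\cdot\nabla d\|_{L^\infty(B_{\rho_0}(x))}\le\lambda_0',\qquad\text{where }\lambda_i'=A'K\rho_i^\gamma,$$
for a universal $A'\ge2/\delta$. Decrease $\varepsilon_0$ so that $\lambda_0'\le\delta$.

We construct inductively $f_i'$ with $\mathcal E(\rho_i,f_i')\le\lambda_i'$ and $|f'_{i+1}-f_i'|\le C_1\lambda_i'$. Given $f_0',\dots,f_i'$, we have $\|f_i'\cdot\nabla d\|_{L^\infty(B_{\rho_0}(x))}\le C_2\lambda_0'$. So, at radius $\rho_i$,
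$$\omega(f_i')\le K\rho_i^\gamma+\tau\theta^iC_2\lambda_0'\le\delta\lambda_i' .$$
Proposition 4.1 then supplies $f_{i+1}'$.

**Step 3: the function $u$.** Let $e_x=\lim f_i'$ and $\bar r=\tau d_0$. Sum the geometric series above, and use (3.6) to pass to intermediate radii. This gives
$$|e_x-e_1|\le CK,\qquad \mathbf e(r,e_x)\le CKr^\gamma\quad(r\le\bar r),$$
and, when $d(x)<d_0$,
$$|e_x\cdot\nu_\Omega(x_0)|\le CKd(x)^\gamma . \tag{5.2}$$

The means $c_r$ of $z\cdot e_x$ over $B_r(x)$ satisfy $|c_r-c_{r/2}|\le CKr^{1+\gamma}$, and they tend to $x\cdot e_x$ as $r\to0$. Therefore, for $r\le\bar r$,
$$\frac1{m(B_r(x))}\int_{B_r(x)}\Big(\frac{((z-x)\cdot e_x)^2}{r^2}+|Te_x|^2\Big)dm\le CK^2r^{2\gamma}. \tag{5.3}$$
Taking $r=\bar r$ and using the definition of $\varepsilon$, we find $|x_1|\le CK$.

Let $x,\tilde x\in M\cap B_{3/5}$ with $0<r=|x-\tilde x|\le\bar r/2$. The balls $B_r(\tilde x)\subset B_{2r}(x)$ have comparable measure. By (5.3), at some $z\in\partial^*E\cap B_r(\tilde x)$,
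$$\frac{|(z-x)\cdot e_x|+|(z-\tilde x)\cdot e_{\tilde x}|}{r}+|T_ze_x|+|T_ze_{\tilde x}|\le CKr^\gamma .$$
Since both $e_x$ and $e_{\tilde x}$ are close to $e_1$, it follows that
$$|e_x-e_{\tilde x}|\le CK|x-\tilde x|^\gamma,\qquad |(\tilde x-x)\cdot e_x|\le CK|x-\tilde x|^{1+\gamma}. \tag{5.4}$$
For $|x-\tilde x|>\bar r/2$, (5.4) follows from $|x_1|+|e_x-e_1|\le CK$.

By (5.4), the projection $x\mapsto x''$ is bi-Lipschitz on $M\cap B_{3/5}$. Moreover, the values $x_1$ and gradients $-e_x''/(e_x)_1$ form a Whitney $C^{1,\gamma}$ jet of norm at most $CK$. Whitney's theorem [St, Chapter VI] gives $u$ with $\|u\|_{C^{1,\gamma}}\le CK$, whose graph $\Gamma$ contains $M\cap B_{3/5}$ and has normal $e_x$ at $x$.

**Step 4: $M$ fills the graph.** The map
$$\Xi(x)=(x_1-u(x''),x_2,\dots,x_{n-1},x_n-g(x'))$$
is $C^1$-close to the identity on $B_1$. So $V=\Xi^{-1}(B_{0.55})$ lies between $B_{1/2}$ and $B_{3/5}$, and $(V\cap\Omega)\setminus\Gamma$ has exactly two components. The function $\chi_E$ is a.e. constant on each. The two constants differ because $M\cap B_{1/2}\ne\emptyset$. Thus $M\cap V=\Gamma\cap\Omega\cap V$.

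Orthogonality follows from (5.2) by continuity. $\square$

## 6. Proof of Theorem 2

**(i)** Let $\Omega=\mathbb R^n_+$ and $E=\{x_1<u(y)\}$, where $u'(0)=0$ and $[u']_{C^{0,\beta/2}}\le t$ with $t$ small. We claim that $E$ is a $(Ct^2,\beta)$-minimizer.

Let $B\Subset B_1$ be a ball of radius $r$ whose center has height $y_0$. If $y_0\le2r$, put $Z=e_1$. Otherwise put
$$Z=\sqrt{1-b(y)^2}\,e_1+b(y)e_n,\qquad b(y)=(\nu_E(y_0)\cdot e_n)\,(y_0/y)^a .$$
In the second case, $|b(y)-b(y_0)|\le Cty_0^{\beta/2}r/y_0\le Ctr^{\beta/2}$ in $B$. So in both cases $|Z|=1$, $\operatorname{div}(y^aZ)=0$ and $|Z-\nu_E|\le Ctr^{\beta/2}$ in $B$.

For $F\Delta E\Subset B$, the divergence theorem gives
$$P(F;B)\ge\int_{\partial^*E\cap\Omega\cap B}y^aZ\cdot\nu_E\,d\mathcal H^{n-1}\ge(1-Ct^2r^\beta)P(E;B).$$
When $Z=e_1$, one first multiplies $Z$ by a cutoff in $y$, which keeps $y^aZ$ divergence free. The claim follows.

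Now take $u=t\rho^{1+\beta/2}U(y/\rho)$. Here $U$ has compact support, $[U']_{C^{0,\beta/2}}\le1$, and $U(s)=cs^{1+\beta/2}$ near $0$ with $c>0$. This $u$ is no better than $C^{1,\beta/2}$. Moreover,
$$\varepsilon\le Ct\rho^{1+\beta/2},\qquad \|u'\|_\infty\simeq t\rho^{\beta/2},\qquad \sqrt\vartheta\simeq t .$$
Fixing $\rho$ small and letting $t\to0$ contradicts any estimate $\|u'\|_\infty\le C\varepsilon+o(\sqrt\vartheta)$.

**(ii)** Let $G(0)=0$ and $G'(s)=c\sum_{k\ge1}2^{-k\alpha}\sin(2^ks)$. This Weierstrass function is $C^{0,\alpha}$, and it has no better Hölder exponent on any interval [H]. For small $c>0$, the domain $\Omega_\varkappa=\{x_n>\varkappa G(x_1+x_2)\}$ is $\varkappa$-flat.

By the direct method, choose $E_\varkappa$ minimizing $P(\cdot;B_3)$ among the subsets of $\Omega_\varkappa$ that agree with $\{x_1<0\}$ outside $B_2$. As $\varkappa\to0$, the limit superior of their energies is at most the energy of $\{x_1<0\}$ in $\mathbb R^n_+$. The calibration $y^ae_1$ shows that this half-space is the unique minimizer of the limit problem. Hence $E_\varkappa\to\{x_1<0\}$.

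Lower semicontinuity in each slab $\{|x_1|<\sigma\}$ shows that the energy outside the slab tends to $0$. So $\varepsilon\to0$, and Theorem 1 applies for small $\varkappa$.

On the contact set, orthogonality reads
$$\varkappa G'(x_1+x_2)=-\frac{\partial_nu}{1-\partial_2u}.$$
Through each contact point, the contact set contains a $C^1$ curve parametrized by $x_1+x_2$. So $\nabla u$ has no Hölder exponent larger than $\alpha$ near any contact point. $\square$

## 7. Minimizing cones

From now on $a>0$, $\Omega=\mathbb R^n_+$ and $\vartheta=0$.

### 7.1. Smoothness and the lower bound

The lower bound below goes back to Dierkes [D2]. We include a proof because our cones may meet $\{y=0\}$ away from the vertex, and because we need their smoothness later.

**Lemma 7.1.** *In this setting, the function $u$ of Theorem 1 is $C^\infty$ up to $\{y=0\}$ near the origin.*

*Proof.* Put $J=\sqrt{1+|\nabla u|^2}$. Minimality gives $\int y^aJ^{-1}\nabla u\cdot\nabla\varphi=0$, also for test functions that do not vanish on $\{y=0\}$.

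Suppose $u\in C^{k,\gamma}$ with $k\ge1$. The tangential difference quotients of $u$ solve equations as in (S), with coefficients bounded in $C^{k-1,\gamma}$. So $\partial_iu\in C^{k,\gamma}$ for $i<n$. Hence
$$f=-\sum_{1<i<n}\partial_i(\partial_iu/J)\in C^{k-1,\gamma}.$$
Let $\tau=\partial_nu/J$. Integrating $\partial_n(y^a\tau)=y^af$ from $y=0$ gives
$$\frac\tau y=\int_0^1s^af(x_2,\dots,x_{n-1},sy)\,ds\in C^{k-1,\gamma}.$$
Thus $\partial_n\tau=f-a\tau/y\in C^{k-1,\gamma}$. The tangential derivatives of $\tau$ lie in the same class. So $\tau\in C^{k,\gamma}$, and therefore $u\in C^{k+1,\gamma}$. $\square$

**Proposition 7.2.** *We have $n_a^*\ge\max\{3,\,5+\sqrt8-a\}$. If $n=n_a^*\le7$, every minimizing cone in $\mathbb R^n_+$ is smooth up to $\{y=0\}$ away from the origin.*

*Proof.* Write $A=\nabla\nu$, $H=\operatorname{tr}A$ and $k=\nu_n/y$. The Euler–Lagrange equation is $H=-ak$.

If $n=2$, then $M$ consists of rays. So $H=0$, hence $\nu_n=0$, and the cone is flat. Since $8>5+\sqrt8$, it remains to treat $3\le n=n_a^*\le7$.

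The cone is smooth in $\{y>0\}$ by the classical interior theory. A tangent cone at a point $x\ne0$ of $\overline M\cap\{y=0\}$ is nontrivial by (3.6). As in Federer's dimension reduction [Ma, Chapter 28], it is the product of the line $\mathbb Rx$ with a minimizing cone in $\mathbb R^{n-1}_+$. It is therefore flat. Theorem 1 and Lemma 7.1 give smoothness at $x$. In particular $k$ is smooth up to $\{y=0\}$, where $\nu_n=0$.

Put $Q=|A|^2+ak^2$ and $L=y^{-a}\operatorname{div}_M(y^a\nabla\,\cdot\,)$. The variation $x+t\phi\nu$ preserves $\{y=0\}$ and multiplies the weight by $(1+t\phi k)^a$. Its second variation gives
$$\int Q\phi^2dm\le\int|\nabla\phi|^2dm \tag{7.1}$$
for smooth, and hence for Lipschitz, $\phi$ with compact support in $\overline M\setminus\{0\}$.

On $M$ we have $\nabla\nu_n=A\nabla y$ and $\nabla^2y=-ykA$. The first identity gives $y\nabla k=(A-kI)\nabla y$. Put $B=(\nabla y\otimes\nabla k+\nabla k\otimes\nabla y)/y$. Differentiating and using the Codazzi equations,
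$$\nabla^2k=y^{-1}\nabla_{\nabla y}A-B-k(A^2-kA).$$
Simons' identity $\Delta A=\nabla^2H+HA^2-|A|^2A$ then becomes $LA=-QA+aB$. Taking the trace gives $Lk=-Qk-\operatorname{tr}B$. Since $\langle A-kI,B\rangle=2|\nabla k|^2$,
$$\tfrac12LQ+Q^2=|\nabla A|^2+3a|\nabla k|^2 .$$

Use an orthonormal frame containing $\partial_r$, where $r=|x|$. On a cone, $A_{rj}=0$, $A_{rj,l}=A_{jl,r}=-A_{jl}/r$, and $k_r=-k/r$. By Cauchy–Schwarz,
$$|\nabla\sqrt Q|^2\le\sum_l\sum_{i,j\ne r}A_{ij,l}^2+a|\nabla k|^2 .$$
It follows that $\frac12LQ+Q^2-|\nabla\sqrt Q|^2\ge2Q/r^2$ almost everywhere.

Take $\phi=\eta(r)\sqrt Q$ in (7.1) and integrate by parts. There is no boundary term, since the weight vanishes on $\{y=0\}$. If $Q\not\equiv0$, homogeneity gives
$$2\int_0^\infty\eta^2r^{N-5}dr\le\int_0^\infty(\eta')^2r^{N-3}dr\qquad\text{for all }\eta\in C_c^\infty(0,\infty).$$
The best constant in this Hardy inequality is $(N-4)^2/4$. Since $N>2$, we conclude that $N\ge4+\sqrt8$.

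If $Q\equiv0$, each component of $M$ is a vertical half-hyperplane through the origin. All of these contain $e_n$, so there is only one, and the cone is flat. $\square$

### 7.2. Construction of minimizing cones

For $p,q>0$, consider the quadrant $\{r,s>0\}$ with weight $W=r^ps^q$ and polar coordinates $(\rho,\theta)$. Let $\tan^2\theta_0=q/p$. We say that **$\Pi(p,q)$ holds** if the sector $\Sigma=\{\theta<\theta_0\}$ minimizes the $W$-perimeter under bounded perturbations. In this subsection $N=p+q+1$.

**Lemma 7.3.** *Let $p\ge1$ and $l\ge0$ be integers, $n=p+l+2$ and $q=l+a$. The cone*
$$\{(\xi,\eta)\in\mathbb R^{p+1}\times\mathbb R^{l+1}_+:p|\eta|^2<q|\xi|^2\}$$
*minimizes $P$ in $\mathbb R^n_+$ if and only if $\Pi(p,q)$ holds.*

*Proof.* The map $(\xi,\eta)\mapsto(r,s)=(|\xi|,|\eta|)$ pushes $y^a\,dx$ forward to $c\,W\,dr\,ds$. For sets that depend only on $(r,s)$, the energy $P$ is $c$ times the $W$-perimeter. This proves necessity.

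Conversely, let $F$ be a competitor in $B_R$. Let $f(r,s)$ be the $y^a$-weighted average of $\chi_F$ over the fiber. A test field $(Y_1,Y_2)$ on the quadrant lifts to $\hat Y=Y_1\xi/r+Y_2\eta/s$, which has the same length and satisfies
$$y^{-a}\operatorname{div}(y^a\hat Y)=W^{-1}\operatorname{div}(WY).$$
Hence $c\int_{\{\rho<R\}}W|Df|\le P(F;B_R)$. The sets $\{f>t\}$, $0<t<1$, are competitors for $\Sigma$. The coarea formula finishes the proof. $\square$

**Lemma 7.4.** *$\Pi(2,1+\sqrt8)$ holds, and $\Pi(3,q)$ holds for $\sqrt8\le q\le3$.*

*Proof.* Let $Z=\cos\phi(\theta)\,e_\theta+\sin\phi(\theta)\,e_\rho$, with $|\phi|<\pi/2$ and $\phi(\theta_0)=0$. Then
$$\operatorname{div}(WZ)=\frac{W\cos\phi}\rho\big[(N-\phi')\tan\phi-G\big],\qquad G=p\tan\theta-q\cot\theta .$$
It suffices to make the bracket nonnegative for $\theta>\theta_0$ and nonpositive for $\theta<\theta_0$. Indeed, the divergence theorem then shows that the $W$-perimeter of a competitor $F$ exceeds that of $\Sigma$ by at least $\int(\chi_F-\chi_\Sigma)\operatorname{div}(WZ)\ge0$. The axes contribute nothing, since $W$ vanishes there.

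Put
$$x=\sin^2\theta,\quad z=x-\frac q{p+q},\quad b=\frac{q-p}{q+p},\quad R_0=\frac{1-b^2}4,\quad R=x(1-x)=R_0-bz-z^2 .$$
Then $G=(N-1)z/\sqrt R$. We choose
$$\tan\phi=\frac z{v\sqrt R},\qquad v=v_0+cz,\qquad v_0=\frac N{2(N-1)},\qquad c=\frac{bv_0}{2R_0}.$$
Constant $v$ corresponds to the ansatz of [Da, L]. The linear term is what allows us to reach the stability threshold.

Since $dx/d\theta=2\sqrt R$,
$$\phi'=\frac{2v_0R+zv(b+2z)}{v^2R+z^2},$$
and the bracket equals $\frac z{v\sqrt R}\,[N-\phi'-(N-1)v]$. So we need $v>0$ and
$$\mathcal D:=(N-(N-1)v)(v^2R+z^2)-2v_0R-zv(b+2z)\ge0 .$$

In our cases $N\ge4+\sqrt8$, so $N^2\ge8(N-1)$. Therefore
$$(N-(N-1)v)v=\frac{N^2}{4(N-1)}-(N-1)c^2z^2\ge2-(N-1)c^2z^2 .$$
Substitute this into $\mathcal D$. The terms linear in $z$ cancel by the choice of $c$, leaving
$$\mathcal D\ge z^2\big[N-(N+1)v-(N-1)c^2vR-3bc-2cz\big]. \tag{7.2}$$

For $(p,q)=(2,1+\sqrt8)$ we have
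$$v_0=2-\sqrt2,\qquad b=8\sqrt2-11=0.3137\ldots,\qquad c=0.4076\ldots,\qquad -0.657<z<0.344 .$$
For $p=3$ and $\sqrt8\le q\le3$ we have $0.583<v_0<0.586$, $|b|<0.03$, $|c|<0.04$ and $|z|<0.52$.

So in all cases
$$N>6.82,\quad |b|<0.32,\quad |c|<0.41,\quad cz<0.144,\quad 0.3<v<0.73,\quad R\le\tfrac14 .$$
The bracket in (7.2) is therefore at least
$$N-0.73(N+1)-0.031(N-1)-0.394-0.288=0.239N-1.381>0.24 .\qquad\square$$

**Lemma 7.5.** *If $q\ge p+1$ and $\Pi(p,q)$ holds, then $\Pi(p,q')$ holds for every $q'>q$.*

*Proof.* Use the coordinates $\sigma=N\log\rho$ and $\tau=N(\theta-\theta_0)$. The quadrant becomes a strip $\mathbb R\times I_q$, and $\Sigma$ becomes $\{\tau<0\}$. Up to a constant factor, the weighted length element is
$$e^\sigma V_q(\tau)\sqrt{d\sigma^2+d\tau^2},\qquad V_q(\tau)=\frac{\cos^p\theta\,\sin^q\theta}{\cos^p\theta_0\,\sin^q\theta_0}.$$
We show that $I_q$ and $V_q(\tau)$ are nondecreasing in $q$. This proves the lemma. Indeed, restricting a competitor for $q'$ to the smaller strip gives a competitor for $q$ with no larger energy, while the energy of $\Sigma$ is the same for both because $V_q(0)=1$.

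Fix $\tau\neq0$ and put $t=|\tau|/N$. Let $\lambda=\sqrt{q/p}$ if $\tau>0$, and $\lambda=\sqrt{p/q}$ if $\tau<0$. Then $\tau\in I_q$ exactly when $t<\pi/2$ and $\cot t>\lambda$. The addition formula for the tangent gives
$$-\frac{d\log V_q}{d|\tau|}=\frac{|G|}N=\frac{N-1}N\Big[\frac1{\cot t-\lambda}+\frac1{\cot t+1/\lambda}\Big]. \tag{7.3}$$

At fixed $\tau$,
$$\partial_q\cot t=\frac{t}{N\sin^2t}\ge\frac{\cot t}N,\qquad|\partial_q\log\lambda|=\frac1{2q}\le\frac1N .$$
So $\partial_q\log(\cot t-\lambda)\ge1/N$. In particular, $I_q$ increases with $q$.

For $\tau>0$, using $\cot t>\lambda$,
$$\partial_q\log(\cot t+1/\lambda)\ge\frac1N\,\frac{\cot t-1/\lambda}{\cot t+1/\lambda}\ge\frac1N\,\frac{q-p}{q+p}\ge\frac1{N(N-1)}.$$
For $\tau<0$, the same derivative is at least $1/(2q)\ge1/(N(N-1))$.

Since $\partial_q\log\frac{N-1}N=\frac1{N(N-1)}$, the right side of (7.3) is nonincreasing in $q$. Integrating from $\tau=0$ shows that $V_q(\tau)$ is nondecreasing in $q$. $\square$

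### 7.3. Proof of Theorem 3

**Part (i).** By Lemma 7.3, $\mathcal C_k^a$ is minimizing if and only if $\Pi(k-1,a)$ holds. By Proposition 7.2, this requires $a\ge4+\sqrt8-k$.

For $k=3$, the converse follows from Lemmas 7.4 and 7.5. For $k=4$, it follows from Lemma 7.4 when $a\le3$, and from [L] when $a\ge3$.

For $k=2$, the set of $a$ for which $\Pi(1,a)$ holds is contained in $[2+\sqrt8,\infty)$. It is nonempty by [L], so it is a half-line by Lemma 7.5. It contains its endpoint $a_*$, by dominated convergence for each fixed competitor. The results of [D1, L] quoted in the introduction give $5<a_*<5.882$.

**Part (ii).** Suppose there is a non-flat minimizing cone in $\mathbb R^3_+$. By Proposition 7.2, $a>1$, and the link of the cone is a compact smooth embedded curve in the closed hemisphere.

Let $\psi$ be the angle from $e_3$, let $\varphi$ be the longitude, and let $s$ be spherical arclength. Each component of the link is critical for $\int\cos^a\psi\,ds$. It therefore satisfies Clairaut's relation
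$$\cos^a\psi\,\sin^2\psi\,\frac{d\varphi}{ds}=c .$$

If $c=0$, the component is a half great circle through $e_3$. If $c\ne0$, it avoids the pole and the equator, and $\varphi$ is strictly monotone along it. Being a simple closed curve, it is then the graph of a $2\pi$-periodic function $\psi(\varphi)$. We show that this function is constant.

Suppose not. The function $x=\sin^2\psi$ satisfies
$$\Big(\frac{dx}{d\varphi}\Big)^2=4x^2(1-x)\big[c^{-2}x(1-x)^a-1\big].$$
It oscillates between the two simple roots $x_-<x_+$ of the bracket. Since $(1-x)^a$ is convex, on $[x_-,x_+]$ we have $c^{-2}(1-x)^a\le(x_-+x_+-x)/(x_-x_+)$. So the least period is
$$\int_{x_-}^{x_+}\frac{dx}{x\sqrt{1-x}\,\sqrt{c^{-2}x(1-x)^a-1}}>\int_{x_-}^{x_+}\frac{\sqrt{x_-x_+}\,dx}{x\sqrt{(x-x_-)(x_+-x)}}=\pi .$$
The least period divides $2\pi$, so it equals $2\pi$. After a rotation, $\psi$ is even in $\varphi$ and strictly monotone on $[0,\pi]$.

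The function $U=\cot\psi$ satisfies $(U')^2+U^2+1=c^{-2}\big(U^2/(1+U^2)\big)^a$. Differentiating gives $U''+U=ac^{-2}\cos^{2a-1}\psi\,\sin^3\psi$. Hence
$$\int_0^{2\pi}\cos^{2a-1}\psi\,\sin^3\psi\,\cos\varphi\,d\varphi=0 . \tag{7.4}$$

The Euler–Lagrange equation also gives $Lx_1=-(H+ak)\nu_1=0$ on the cone. On the link this reads $\frac d{ds}\big(y^a\frac{dx_1}{ds}\big)=-(1+a)y^ax_1$. So $\int y^ax_1\,ds=0$ over the component. By Clairaut's relation,
$$\int_0^{2\pi}\cos^{2a}\psi\,\sin^3\psi\,\cos\varphi\,d\varphi=0 . \tag{7.5}$$

Combining (7.4) and (7.5),
$$\int_0^{2\pi}\cos^{2a-1}\psi\,\sin^3\psi\,\big(\cos\psi(\varphi)-\cos\psi(\tfrac\pi2)\big)\cos\varphi\,d\varphi=0 .$$
The integrand has one sign and is not identically zero. This is a contradiction.

Thus $\psi$ is constant, and the Euler–Lagrange equation forces $\cot^2\psi=a$. Each component is therefore either this parallel or a half great circle through $e_3$. Any two such curves intersect, so the link is connected. Since the cone is not flat, it is $\mathcal C_2^a$ or its complement.

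**Part (iii).** Let $n\ge4$ and $n+a\ge5+\sqrt8$. Put $q=n-4+a\ge1+\sqrt8$. By Lemmas 7.4 and 7.5, $\Pi(2,q)$ holds. By Lemma 7.3, the non-flat cone
$$\{(\xi,\eta)\in\mathbb R^3\times\mathbb R^{n-3}_+:2|\eta|^2<(n-4+a)|\xi|^2\}$$
is minimizing. Hence $n_a^*\le\max\{4,\lceil5+\sqrt8-a\rceil\}$.

Proposition 7.2 gives $n_a^*\ge\max\{3,\lceil5+\sqrt8-a\rceil\}$. By (i) and (ii), $n_a^*=3$ exactly when $a\ge a_*$. The formula follows. $\square$
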